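\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\lab}[1]{\texttt{[#1]}}

\title{Improved Bounds for Guarding Polygons with Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of edges \emph{guards} a simple polygon if every point of the polygon sees
some point of one of these edges. Toussaint conjectured that, with finitely many
exceptions, $\lfloor \frac n4\rfloor$ edges suffice for a polygon with $n$
vertices. We do not prove this conjecture, but we obtain the following results.
\begin{enumerate}
\item Every simple polygon with $n$ vertices can be guarded by at most
$\frac{2n+2}{7}$ edges. This improves Shermer's bound of $\frac{3n}{10}$ (1994),
which is optimal for arguments that use only the graph of an arbitrary
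triangulation.
\item The guards can be chosen to avoid any one prescribed edge. For this version
of the problem, $\lfloor\frac{2n+2}{7}\rfloor$ is the exact answer for every
$n\ge 3$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Chv\'atal's Art Gallery Theorem~\cite{Chvatal} says that $\lfloor\frac n3\rfloor$
stationary guards can watch any simple polygon with $n$ vertices. In 1981,
Toussaint asked how many are needed if each guard may walk along one wall. His
question is among the oldest open problems in the area (see the
surveys~\cite{Book,ShermerSurvey,Urrutia}), and it is the subject of this paper.

Throughout, $P$ is a simple polygon with $n\ge3$ vertices. Both $P$ and its edges
are closed sets. Two points \emph{see} each other if the segment between them lies
in $P$. A set $\Gamma$ of edges \emph{guards} a region if every point of the region
sees a point of some edge in $\Gamma$.

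Toussaint found polygons that need $\lfloor\frac n4\rfloor$ edges, and conjectured
that this number suffices apart from a few small polygons. Paige and Shermer found
exceptions with $7$ and $11$ vertices (see~\cite{Book}). O'Rourke~\cite{ORourke}
proved the bound $\lfloor\frac n4\rfloor$ for guards that may use diagonals as well
as edges. For edges alone, Shermer~\cite{Shermer} proved that
$\lfloor\frac{3n}{10}\rfloor$ suffice, with one more for $n\in\{3,6,13\}$. He fixes
a triangulation and selects edges whose endpoints meet all triangles, and his bound
is tight for this combinatorial problem. We know of no later improvement;
see~\cite{Bajuelos,Cannon,Karavelas} for more recent accounts.

Our accounting resembles the iterative method that Biniaz, Bose, Ooms, and
Verdonschot~\cite{BBOV} used to guard the faces of a plane graph. They fix a price
for a guard, and repeatedly find a small part of the graph whose vertices pay for
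the edges that guard it. A closer study of the unavoidable configurations then
allows a higher price. We keep a similar budget for parts of a polygon cut off by
diagonals, which are also the parts used in~\cite{ORourke}. At a price of
$\frac72$ edges per guard, all configurations but one can be handled
combinatorially. For the remaining one, we change the triangulation and use sight
lines that pass through several triangles. Table~\ref{tab:bounds} lists the
resulting bounds. (The expression $\frac{2n+2}{7}$ also occurs in a lower bound of
Shermer for diagonal guards~\cite{Cannon}, which is a different problem.)

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Guards & Lower Bound & Upper Bound\\ \hline
Edges and diagonals & $\frac n4$ (Toussaint) & $\frac n4$ \cite{ORourke}\\ \hline
Edges, in a triangulation graph & $\frac{3n}{10}$ \cite{Shermer} &
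  $\frac{3n}{10}$ \cite{Shermer}\\ \hline
Edges & $\frac n4$ (Toussaint) & $\frac{2n+2}{7}$ [Theorem~\ref{thm:upper}]\\ \hline
Edges other than a given one & $\frac{2n+2}{7}$ [Theorem~\ref{thm:lower}] &
  $\frac{2n+2}{7}$ [Theorem~\ref{thm:upper}]\\ \hline
\end{tabular}
\caption{Bounds for simple polygons with $n$ vertices. All values are rounded down,
and exceptions for small $n$ in earlier results are omitted.}
\label{tab:bounds}
\end{table}

\section{Iterative Guarding}
\label{sec:iterative}

In this section and the next, we fix an edge $e$ of $P$ that will never be
selected, and we assume that no three vertices are collinear. We remove this
assumption in the proof of Theorem~\ref{thm:upper}.

A \emph{pocket} is the part of $P$ that a diagonal $uw$ separates from $e$, and
$uw$ is its \emph{base}. We also regard $P$ as a pocket with base $e$. The
\emph{edges of a pocket} are the edges of $P$ on its boundary, other than the base.
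They form a path from the \emph{left end} $u$ to the \emph{right end} $w$. Finally,
each edge other than $e$ is a \emph{trivial} pocket, which has one edge and no
triangles.

An \emph{apex} of a nontrivial pocket $C$ is a vertex $v$ such that the triangle
$uvw$ lies in $C$. This triangle splits $C$ into a left pocket $A$ with base $uv$
and a right pocket $B$ with base $vw$. Every triangulation of $C$ determines an
apex, and triangulations of $A$ and $B$ combine with $uvw$ into one of $C$.

Each edge contributes $2$ to our budget and each guard costs $7$. For the
induction, we allow an arbitrary set $F$ of \emph{free} edges, which contribute
nothing and cost nothing. The \emph{weight} $\omega(C)$ of a pocket is the number
of its edges that are not free. The \emph{cost} of a set $\Gamma$ of edges of $C$ is
\[
  7\,|\Gamma\setminus F|-2\,\omega(C).
\]
Note that all costs in $C$ are congruent to $-2\omega(C)$ modulo $7$.

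Instead of deleting a pocket, we record how it can interact with the rest of the
polygon. Give each end of a triangulated pocket $C$ one of the labels \texttt{+},
\texttt{0}, \texttt{-}. A set $\Gamma$ of edges of $C$ is an
\emph{$[\alpha\beta]$-set}, where $\alpha$ is the left label and $\beta$ is the
right label, if
\begin{itemize}
\item $\Gamma$ guards every triangle of $C$, except possibly those incident to an
end labeled \texttt{-}, and
\item every end labeled \texttt{+} is an endpoint of an edge in $\Gamma$.
\end{itemize}
Since a vertex sees all its incident triangles, we have the following rules.
\begin{description}
\item[(R1)] A label can be lowered, from \texttt{+} to \texttt{0} or from
\texttt{0} to \texttt{-}, without changing the set.
\item[(R2)] One label can be raised to \texttt{+} for an extra cost of at most $7$,
by adding the edge of the pocket at that end.
\item[(R3)] The union of an $[\alpha\beta]$-set of $A$ and a $[\gamma\delta]$-set
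of $B$ is an $[\alpha\delta]$-set of $C$, provided that the four labels are not all
\texttt{0}, and that if one of $\beta,\gamma$ is \texttt{-}, then the other is
\texttt{+}. The costs add up.
\end{description}
In (R3), the triangle $uvw$ is guarded if some label is \texttt{+}, and is
otherwise incident to an end of $C$ labeled \texttt{-}.

A triangulated pocket has one of the \emph{types} in Table~\ref{tab:types} if it
has both sets listed for that type. For type $K$ we require two more things: the
apex is an endpoint of an edge in the \lab{00}-set, and the weight is $4$ modulo
$7$. A prime denotes the mirror image of a type. The types $E$, $V$, $Y$, $K$ are
their own mirror images. A trivial pocket has type $Z$ if its edge is free, and
type $E$ otherwise.

\begin{table}[htb]
\centering
\begin{tabular}{|c|lr|lr||c|lr|lr|}
\hline
Type & \multicolumn{2}{c|}{First set} & \multicolumn{2}{c||}{Second set} &
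Type & \multicolumn{2}{c|}{First set} & \multicolumn{2}{c|}{Second set}\\ \hline
$E$ & \lab{00} & $-2$ & \lab{++} & $5$  & $V$  & \lab{-0} & $-4$ & \lab{0-} & $-4$\\
$H$ & \lab{-+} & $-3$ & \lab{0-} & $-3$ & $H'$ & \lab{+-} & $-3$ & \lab{-0} & $-3$\\
$Q$ & \lab{-0} & $-5$ & \lab{0+} & $2$  & $Q'$ & \lab{0-} & $-5$ & \lab{+0} & $2$\\
$Z$ & \lab{+0} & $0$  & \lab{-+} & $0$  & $Z'$ & \lab{0+} & $0$  & \lab{+-} & $0$\\
$Y$ & \lab{++} & $1$  & \lab{--} & $-6$ & $K$  & \lab{00} & $-1$ & \lab{--} & $-8$\\
\hline
\end{tabular}
\caption{The types. Each number is an upper bound on the cost of the set.}
\label{tab:types}
\end{table}

We write $\lab{-0}\le c$ to say that there is a \lab{-0}-set of cost at most $c$,
and likewise for other labels. Rules (R1) and (R2) give the following bounds.
\begin{equation}\label{eq:derived}
\begin{array}{ll}
V: & \lab{+0},\lab{0+}\le 3;\\
H,H': & \lab{-0},\lab{0-}\le -3 \text{ and } \lab{++}\le 4;\\
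Q,Q',Y: & \lab{--}\le -5 \text{ and } \lab{+0},\lab{0+}\le 2;\\
K: & \lab{+-},\lab{-+}\le -1;\\
\text{every type}: & \lab{00}\le 4 \text{ and } \lab{0+}\le 7.
\end{array}
\end{equation}

\begin{lemma}\label{lem:combine}
Let $C$ be a triangulated pocket whose left and right pockets $A$ and $B$ have
types that are not both $K$. Then $C$ has a type.
\end{lemma}
\begin{proof}
First suppose that $A$ has type $Z$, $Z'$, or $K$. Given a $[\gamma\delta]$-set of
$B$, we add to it the following set of $A$, which has cost at most $0$.
\begin{center}
\begin{tabular}{c|ccc}
 & $\gamma=\texttt{+}$ & $\gamma=\texttt{0}$ & $\gamma=\texttt{-}$\\ \hline
$Z$  & \lab{+0} & \lab{+0} & \lab{-+}\\
$Z'$ & \lab{+-} & \lab{0+} & \lab{0+}\\
$K$  & \lab{+-} & \lab{00} & \lab{-+}
\end{tabular}
\end{center}
By (R3) and (R1), the result is a $[\gamma\delta]$-set of $C$ of no greater cost,
unless $A$ has type $K$ and $\gamma=\delta=\texttt{0}$. So $C$ inherits the type of
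$B$, with two possible exceptions. If $B$ has type $K$, then $A$ has type $Z$ or
$Z'$, and the mirrored argument shows that $C$ inherits the type of $A$. If $A$ has
type $K$ and $B$ has type $E$, then the unions \lab{--}\lab{++} and
\lab{00}\lab{0-} both cost at most $-3$, so $C$ has type $H$.

By symmetry, we may now assume that neither pocket has type $Z$, $Z'$, or $K$.
Table~\ref{tab:combine} lists all remaining pairs up to reflection, which maps a
pair $(X_1,X_2)$ to $(X_2',X_1')$. Each row applies (R3) twice, with costs taken
from Table~\ref{tab:types} and~\eqref{eq:derived}.

It remains to check the two extra requirements in the rows that produce $K$. In
both rows, the first set touches the apex because $\gamma=\texttt{+}$. If
$\omega(C)\not\equiv4\pmod 7$, then no cost in $C$ equals $-1$ or $-8$. In that
case $\lab{00}\le-2$ and $\lab{--}\le-9$, so $\lab{++}\le5$ and $C$ has type $E$
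instead.
\end{proof}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|lr|lr|}
\hline
$A$ & $B$ & $C$ & \multicolumn{2}{c|}{First set} & \multicolumn{2}{c|}{Second set}\\ \hline
$E$      & $E$      & $V$  & \lab{-0}\lab{00} & $-4$ & \lab{00}\lab{0-} & $-4$\\
$V,H,H'$ & $E$      & $Q$  & \lab{-0}\lab{00} & $-5$ & \lab{0-}\lab{++} & $2$\\
$Q,Q',Y$ & $E$      & $Z$  & \lab{+0}\lab{00} & $0$  & \lab{--}\lab{++} & $0$\\ \hline
$V$      & $V$      & $K$  & \lab{0-}\lab{+0} & $-1$ & \lab{-0}\lab{0-} & $-8$\\
$V$      & $H,H'$   & $Z'$ & \lab{0-}\lab{++} & $0$  & \lab{+0}\lab{0-} & $0$\\
$V$      & $Q,Q',Y$ & $E$  & \lab{0-}\lab{+0} & $-2$ & \lab{+0}\lab{0+} & $5$\\ \hline
$H$      & $H,H'$   & $Q$  & \lab{-+}\lab{-0} & $-6$ & \lab{0-}\lab{++} & $1$\\
$H'$     & $H$      & $Y$  & \lab{+-}\lab{++} & $1$  & \lab{-0}\lab{0-} & $-6$\\
$H$      & $Q,Q',Y$ & $K$  & \lab{0-}\lab{+0} & $-1$ & \lab{-+}\lab{--} & $-8$\\
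$H'$     & $Q,Q',Y$ & $Z$  & \lab{+-}\lab{+0} & $-1$ & \lab{-0}\lab{0+} & $-1$\\ \hline
$Q,Q',Y$ & $Q$      & $E$  & \lab{0+}\lab{-0} & $-3$ & \lab{+0}\lab{0+} & $4$\\
$Q$      & $Q',Y$   & $H$  & \lab{-0}\lab{0+} & $-3$ & \lab{0+}\lab{--} & $-3$\\
$Y$      & $Y$      & $H$  & \lab{--}\lab{++} & $-5$ & \lab{0+}\lab{--} & $-5$\\ \hline
\end{tabular}
\caption{Combining two pockets. Each entry gives the labels used in $A$, the labels
used in $B$, and an upper bound on the total cost.}
\label{tab:combine}
\end{table}

\section{Guarding by Sight Lines}
\label{sec:sight}

The case left open by Lemma~\ref{lem:combine} is a triangle between two pockets of
type $K$. Both pockets can be guarded within the budget, but the selected edges
need not touch the triangle. To handle this case, we look into each pocket from the
opposite vertex of the triangle. All angles below are measured inside $P$.

Let $D$ be a pocket whose base $xy$ is a diagonal, and let $o$ be a vertex such that
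the triangle $oxy$ lies in $P$, on the other side of $xy$. An apex $a$ of $D$ is
\emph{in view} from $o$ if the quadrilateral $oxay$ is convex. Otherwise, exactly
one of $x$ and $y$ is a reflex vertex of this quadrilateral, and we say that $a$ is
\emph{behind} that vertex. An edge $f$ of $D$ \emph{screens} $D$ from $o$ if every
ray from $o$ through an interior point of $xy$ first meets the boundary of $P$ in
the interior of $f$. The next lemma uses the familiar arguments for finding a
diagonal in a polygon.

\begin{lemma}\label{lem:screen}
If no apex of $D$ is in view from $o$, then some edge $f$ screens $D$ from $o$.
Moreover:
\begin{enumerate}
\item[(a)] $f$ is incident to $x$ if and only if the angles of $D$ and of the
triangle $oxy$ at $x$ add up to less than $\pi$;
\item[(b)] if $f$ is not incident to $x$ and the angle of $D$ at $x$ is less than
$\pi$, then $D$ has an apex behind $x$.
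\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that one of the rays first meets the boundary at a vertex. Among such
vertices, let $a$ be closest to the line $xy$. No edge crosses $ox$ or $oa$. Hence,
if the boundary enters the triangle $oxa$, then this triangle has a vertex in its
interior, and $o$ sees the interior vertex farthest from the line $xa$. That vertex
lies beyond $xy$ and is closer to the line $xy$ than $a$, a contradiction. So $oxa$
lies in $P$, and by symmetry so does $oya$. Then $a$ is an apex in view, contrary
to our assumption. Thus every ray first meets the boundary in the interior of an
edge. This edge is locally constant as the ray turns, so it is the same edge $f$
for all rays.

Let $xx'$ be the edge of $D$ at $x$. If the sum in (a) is less than $\pi$, the rays
that pass close to $x$ end on $xx'$. If it is greater than $\pi$, the line $ox$
separates $xx'$ from all the rays. This proves (a).

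For (b), let $a$ be the vertex in the interior of the triangle $yxx'$ that
minimizes the angle $xya$, or let $a=x'$ if there is no such vertex. The ray from
$y$ through $a$ meets $xx'$ in a point $t$, and the triangle $yxt$ lies in $D$.
Hence $a$ is an apex. If $a$ were behind $y$, the rays from $o$ that pass close to
$y$ would cross the triangle $yxt$ and end on $xx'$, giving $f=xx'$. As $a$ is not
in view either, it is behind $x$.
\end{proof}

\begin{lemma}\label{lem:main}
For every set $F$ of free edges, every nontrivial pocket $C$, and every apex $v$ of
$C$, some triangulation of $C$ with apex $v$ has a type.
\end{lemma}
\begin{proof}
We use induction on the number of edges of $C$, for all sets $F$ at once. Let $uw$
be the base of $C$, let $T$ be the triangle $uvw$, and let $A$ and $B$ be the
pockets with bases $uv$ and $vw$. Both have triangulations with a type. If one of
them has a triangulation with a type other than $K$, then Lemma~\ref{lem:combine}
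applies. So assume that this is not the case. Then $A$ and $B$ are nontrivial, both
have weight $4$ modulo $7$, and each of them has a triangulation of type $K$ with
any apex that we prescribe.

We show that $C$ has type $E$, which does not depend on the triangulation. Take
\lab{--}-sets of $A$ and $B$, and add one edge of $C$ at each of $u$, $v$, and $w$.
This gives a \lab{++}-set of $C$ of cost at most $-16+21=5$. It remains to guard
all of $C$ at cost at most $-2$.

If $A$ has an apex in view from $w$, we prescribe this apex and take the union of
the \lab{00}-sets of $A$ and $B$. It costs at most $-2$ and touches the apex, which
sees all of $T$. The same works if $B$ has an apex in view from $u$. By
Lemma~\ref{lem:screen}, we may therefore assume that an edge $f$ screens $A$ from
$w$, and that an edge $g$ screens $B$ from $u$.

\medskip\noindent\textbf{Case 1: neither $f$ nor $g$ is incident to $v$.}
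By Lemma~\ref{lem:screen}(a), the angles of $A$ and $T$ at $v$ add up to more than
$\pi$, and so do those of $B$ and $T$. The three angles together are less than
$2\pi$, so the angles of $A$ and $B$ at $v$ are both less than $\pi$. By
Lemma~\ref{lem:screen}(b), $A$ has an apex $a$ behind $v$, and $B$ has an apex $b$
behind $v$. We prescribe these apexes and again take the union of the two
\lab{00}-sets.

Let $z$ be an interior point of $T$. The only reflex vertex of the quadrilateral
$wuav$ is $v$, so $a$ sees $z$ if the angle from $va$ to $vz$ is at most $\pi$.
Likewise, $b$ sees $z$ if the angle from $vz$ to $vb$ is at most $\pi$. These two
angles add up to less than $2\pi$, so $a$ or $b$ sees $z$. The region guarded by a
set of edges is closed, so all of $T$ is guarded.

\medskip\noindent\textbf{Case 2: $f$ or $g$ is incident to $v$.}
By symmetry, suppose that $g$ is. The rays from $u$ through $vw$ then sweep a
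triangle $uvt\subseteq P$, where $t$ is the point at which the extension of $uw$
meets $g$. Describe each direction at $w$ by its angle $\theta$ from $wu$, and let
$\varphi<\pi$ be the angle of $T$ at $w$. A ray from $w$ ends on $f$ if
$0<\theta<\varphi$. It stays in $uvt$ and ends in the interior of $g$ if
$\varphi<\theta\le\pi$.

Now let $z$ be an interior point of a triangle of $B$ that is incident to $w$, and
let $\theta$ be the direction of $z$ from $w$. If $\theta>\pi$, the segment from
$z$ to $w$ continues beyond $w$ in direction $\theta-\pi$. Hence
\begin{equation}\label{eq:see}
z \text{ sees }
\begin{cases}
v & \text{if } \varphi<\theta\le\pi,\\
\text{a point of } f & \text{if } \pi<\theta<\pi+\varphi,\\
\text{a point of } g & \text{if } \pi+\varphi<\theta<2\pi.
\end{cases}
\end{equation}

We claim that the angle of $B$ at $w$ is less than $\pi$. Suppose that it is
greater. Let $y$ be the apex of $B$ that maximizes the angle $vwy$, and let $D$ be
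the pocket with base $yw$. It is nontrivial, because the angle $vwy$ is less than
$\pi$. No apex of $D$ is in view from $v$, since it would be an apex of $B$ with a
larger angle. So some edge screens $D$ from $v$, and by Lemma~\ref{lem:screen}(a)
this edge is not incident to $w$. As $w$ sees no vertex in the directions
$\varphi<\theta\le\pi$, the direction of $y$ exceeds $\pi$. Thus the angle of $D$
at $w$ is less than $\pi$. By Lemma~\ref{lem:screen}(b), $D$ has an apex $y'$
behind $w$, which means that the direction of $y'$ exceeds $\pi+\varphi$.

By induction, $D$ has a triangulation with apex $y'$ that has a type, and the
pocket with base $vy$ also has a triangulation with a type. These types are not
both $K$, because $\omega(B)\equiv4\not\equiv 4+4\pmod 7$. By
Lemma~\ref{lem:combine}, the resulting triangulation of $B$ has a type, and by
assumption this type is $K$.

In this triangulation, $g$ guards every triangle incident to $w$. Indeed, the
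extension of $vw$ cuts a convex part containing $v$ off the quadrilateral $vyy'w$.
This part is seen by $v$, and all other interior points of these triangles have
$\theta>\pi+\varphi$, so~\eqref{eq:see} applies. Adding $g$ to the \lab{--}-set of
$B$ therefore gives $\lab{+0}\le-1$. Since also $\lab{-+}\le-1$, the pocket $B$ has
type $Z$. This contradiction proves the claim.

By the claim, the third alternative in~\eqref{eq:see} does not occur. Hence, in any
triangulation of $B$, the edge $f$ and the vertex $v$ together see all triangles
incident to $w$.

Next we find a \lab{0+}-set of $A$ that contains $f$ and has cost at most $6$. If
$f$ is free, take the \lab{00}-set of $A$, apply (R2), and add $f$. Otherwise,
apply the induction hypothesis to $A$ with $F\cup\{f\}$ as the set of free edges.
The weight of $A$ is now $3$ modulo $7$, so all costs are $1$ modulo $7$.
By~\eqref{eq:derived}, there is a \lab{0+}-set of cost at most $7$, and hence of
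cost at most $1$. Add $f$ to this set and return to the original free edges. The
cost increases by $7-2=5$, so it is at most $6$.

This set guards $A$, contains $f$, and touches $v$. It therefore guards $T$ and all
triangles of $B$ incident to $v$ or $w$. Together with the \lab{--}-set of $B$, it
guards $C$ at cost at most $6-8=-2$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $P$ be a simple polygon with $n\ge3$ vertices and let $e$ be one of its edges.
Then $P$ can be guarded by at most $\frac{2n+2}{7}$ edges other than $e$.
\end{theorem}
\begin{proof}
Suppose first that no three vertices are collinear. Let $F=\emptyset$ and regard
$P$ as a pocket with base $e$, so its weight is $n-1$. By Lemma~\ref{lem:main}
and~\eqref{eq:derived}, it has a \lab{00}-set $\Gamma$ of cost at most $4$. This
set guards $P$, avoids $e$, and satisfies $7|\Gamma|\le 2(n-1)+4=2n+2$.

In general, perturb the vertices to obtain simple polygons $P_1,P_2,\dots$ without
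collinear triples that converge to $P$. After passing to a subsequence, the first
part gives the same set $\Gamma$ of edges in every $P_i$. An interior point $z$ of
$P$ lies in $P_i$ for large $i$, where it sees a point $z_i$ on an edge of
$\Gamma$. A subsequence of the segments $zz_i$ converges to a segment in $P$ that
joins $z$ to an edge of $\Gamma$. So $\Gamma$ guards the interior of $P$, and hence
all of $P$.
\end{proof}

\section{A Forbidden Edge}
\label{sec:forbidden}

We now show that Theorem~\ref{thm:upper}, as stated, cannot be improved for any
$n$. The construction uses a hexagon with three ears, the triangulation graph that
makes $n=6$ an exception in Shermer's bound. We draw it so that no edge of the
hexagon guards it, apart from the one along which it is attached.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.22cm]
\draw[thick] (-8,1)--(0,0)--(0,18)--(1,6)--(2,18)--(2,2)--(4,0)--(12,1);
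\draw[very thick] (-8,-1)--(12,-1);
\draw[dashed] (1,6)--(1.583,-1) (1,6)--(0.417,-1) (3,0.5)--(0,5);
\fill (3,0.5) circle (1.2pt);
\node[above] at (-8,1) {$s$};      \node[above left] at (0,0) {$u$};
\node[above] at (0,18) {$p$};      \node[above] at (1,8.5) {$q$};
\node[above] at (2,18) {$r$};      \node[above right] at (2,2) {$v$};
\node[above right] at (4,0) {$w$}; \node[above] at (12,1) {$s'$};
\node[below] at (7,-1) {$e$};
\end{tikzpicture}
\caption{A chamber. The dot is the point $z$. The only edge that sees all three of
$p$, $r$, and $z$ is $e$.}
\label{fig:chamber}
\end{figure}

\begin{theorem}\label{thm:lower}
For every $n\ge3$, there is a simple polygon with $n$ vertices and an edge $e$ such
that at least $\lfloor\frac{2n+2}{7}\rfloor$ edges are needed to guard the polygon
without using $e$.
\end{theorem}
\begin{proof}
The claim is trivial for $n\le5$. A \emph{chamber} is the path with seven edges
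through the points
\begin{gather*}
s=(-8,1),\quad u=(0,0),\quad p=(0,18),\quad q=(1,6),\\
r=(2,18),\quad v=(2,2),\quad w=(4,0),\quad s'=(12,1),
\end{gather*}
placed above a long edge $e$ on the line at height $-1$ (see
Figure~\ref{fig:chamber}). Let $z=(3,\frac12)$.

The vertex $p$ sees the triangle with corners $p$, $(0,-1)$, $(\frac{19}{12},-1)$.
The vertex $r$ sees the triangle with corners $r$, $(\frac5{12},-1)$, $(2,-1)$. The
rays from $z$ end on $vw$, on the part of $up$ up to $(0,5)$, or on the part of $e$
between $(-6,-1)$ and $(6,-1)$. Apart from $e$, these three points therefore see
exactly the following edges:
\[
p:\ su,\,up,\,pq,\,qr;\qquad
r:\ pq,\,qr,\,rv,\,vw;\qquad
z:\ su,\,up,\,rv,\,vw,\,ws'.
\]
No edge occurs in all three lists. So every set of edges that guards these points
and avoids $e$ contains two edges of the chamber.

The same conclusion holds for an \emph{end chamber}, which has six edges. It is
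obtained by deleting $s$ and moving $u$ to $(0,-1)$, where it becomes the left
endpoint of $e$. It also holds for the hexagon $upqrvw$ with $e=uw$, which settles
$n=6$.

For $j\ge1$, start with an end chamber and append $j-1$ chambers, translated by
$(20,0),\dots,(20(j-1),0)$, so that consecutive chambers share one vertex. We close
the polygon in one of two ways.
\begin{itemize}
\item Append the mirror image of an end chamber, which ends at $(20j+4,-1)$. Then
$n=7j+6$, and $2j+2$ edges are needed.
\item Append three edges through the points $(20j,0)$, $(20j+1,1)$, and
$(20j+1,-1)$. The second of these points sees only these three edges and $e$. Then
$n=7j+3$, and $2j+1$ edges are needed.
\end{itemize}
Both counts equal $\lfloor\frac{2n+2}{7}\rfloor$, and this expression increases
only when $n$ reaches $3$ or $6$ modulo $7$. For any other $n$, take the largest
smaller example and replace its first edge $vw$ by a convex chain with the required
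number of edges that bulges slightly outwards. The vertex $p$ sees none of the new
edges, and $p$, $r$, $z$ see the same old edges as before, so the count does not
drop.
\end{proof}

\section{Conclusion}

We have lowered the coefficient in the upper bound for edge guards from
$\frac3{10}$ to $\frac27$, and determined the exact bound when one edge may not be
used. Geometry enters the upper bound in a single configuration, a triangle between
two pockets of type $K$.

Toussaint's conjecture remains open. Theorem~\ref{thm:lower} says nothing against
it, since in our polygons the edge $e$ sees the points $p$, $r$, and $z$ of every
chamber. It does show that no argument which sets an arbitrary edge aside can get
below $\frac{2n}{7}$. Further progress seems to require selecting edges for what
they see in distant pockets. It would already be interesting to prove a bound of
$cn+O(1)$ with $c<\frac27$.

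\end{document}
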